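# Reciprocal transformations for $N$-extended supersymmetric Harry Dym equations: an $N=3$ hierarchy and a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supersymmetric reciprocal transformations are constructed from conservation laws for any number $N$ of supersymmetries. An $N=3$ Harry Dym hierarchy is found, with a Lax representation and an odd Hamiltonian structure, and is transformed into an $N=3$ Korteweg–de Vries hierarchy. We also classify the homogeneous $O(N)$-invariant Harry Dym equations for one scalar superfield that admit such a transformation. Exactly three of them have a higher symmetry for $N=2$, exactly one for $N=3$, and none for $N\ge4$.

## I. Introduction

A conservation law of an evolution equation defines a change of independent variables, called a reciprocal transformation. The standard example takes the Harry Dym (HD) equation $W_t=W^3W_{3x}$ to the modified Korteweg–de Vries equation, and hence to the KdV equation. Liu, Popowicz and Tian [1] extended the construction to $N=1$ supersymmetric equations.

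For $N=2$, the KdV family SKdV$_a$ is integrable at $a=-2,1,4$ [2]. Brunelli, Das and Popowicz [3] found two $N=2$ HD hierarchies, which Tian and Liu [4] linked with SKdV$_4$ and SKdV$_{-2}$ by superconformal transformations of their Lax operators. Tian and Liu asked for a derivation from conservation laws and suggested that a third HD equation exists. That equation was found by Tian, Popowicz and Liu [5].

For $N=3$, KdV equations were proposed by Bellucci, Ivanov and Krivonos [6] and by Yung [7]. Yung's equation, which breaks $SO(3)$ to $U(1)$, has a Lax operator in $N=2$ superspace [8]. To our knowledge, no integrable supersymmetric HD equation linked with a KdV equation has been given for $N>2$, and the $N=2$ list has not been shown to be complete.

We construct the reciprocal transformation for every $N$, find an $N=3$ HD hierarchy together with its KdV partner, and prove that a natural class of equations contains no further integrable cases. Section II recalls the equations, and Section III treats superconformal transformations. Sections IV and V are devoted to $N=3$. Section VI contains the classification, and Section VII lists open problems.

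## II. Supersymmetric KdV and HD equations

We use two superspaces, $(x,\theta_1,\dots,\theta_N)$ and $(y,\varrho_1,\dots,\varrho_N)$, with super derivatives
$$\mathcal D_i=\partial_{\theta_i}+\theta_i\partial_x,\qquad \mathbb D_i=\partial_{\varrho_i}+\varrho_i\partial_y .$$
Throughout, $W$ is an even superfield with positive body and $w=W^{1/2}$. We write $W_i=\mathcal D_iW$, $W_{ij}=\mathcal D_i\mathcal D_jW$, and so on.

The SKdV$_a$ equation is
$$\Phi_\tau=\Phi_{3y}-3[\Phi(\mathbb D_1\mathbb D_2\Phi)]_y-\tfrac{a-1}{2}(\mathbb D_1\mathbb D_2\Phi^2)_y-3a\Phi^2\Phi_y. \tag{1}$$
For any $N$, let SHD$_a$ denote the equation
$$\begin{aligned}W_t={}&W^3W_{3x}+\tfrac32W^2\sum_iW_iW_{i,xx}-\tfrac{a+2}{2}W^2\sum_{i<j}W_{ij}W_{ij,x}+\tfrac{a-4}{4}W\sum_{i<j}W_iW_jW_{ij,x}\\&+\sum_{i<j<k}\Big[\tfrac{3a}{8}W_iW_jW_k-\tfrac{a+2}{4}W(W_iW_{jk}+W_jW_{ki}+W_kW_{ij})\Big]W_{ijk}.\end{aligned}\tag{2}$$
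For $N=2$, up to rescaling $t$, the cases $a=4,-2$ are the equations of [3] and the case $a=1$ is that of [5].

By a *higher symmetry* we mean a commuting flow
$$W_s=W^nW_{nx}+\cdots,\qquad n\ge4,$$
where the dots denote a differential polynomial, Laurent in $W$, whose monomials each contain at least two differentiated factors. No homogeneity or rotational invariance is required of it. The three known $N=2$ equations belong to Lax hierarchies extending the HD hierarchy [3,5], whose fifth-order flows are higher symmetries.

## III. Superconformal transformations and conservation laws

The even vector fields preserving the span of the $\mathcal D_i$ are
$$K_f=f\partial_x+\tfrac12\sum_i(\mathcal D_if)\mathcal D_i ,$$
with $f$ even. They satisfy $[K_f,K_g]=K_{\{f,g\}}$, where $\{f,g\}=K_f(g)-f_xg$.

A change of variables is *superconformal* if $\mathbb D_i=\sum_jM_{ij}\mathcal D_j$, so that $M_{ij}=\mathbb D_i\theta_j$. The anticommutators of the $\mathbb D_i$ show that, for some $W$ and every even $h$,
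$$MM^T=W\cdot I,\qquad \partial_y=K_W,\qquad h\partial_y+\tfrac12\sum_i(\mathbb D_ih)\mathbb D_i=K_{Wh}.\tag{3}$$
We call $W$ the conformal factor and always take $\det M=w^N$. A *reciprocal transformation* for $W(x,\theta,t)$ is a $t$-dependent superconformal transformation with factor $W$, completed by $\tau=t$.

**Proposition 1.** *Every reciprocal transformation has $\partial_\tau=\partial_t+K_{Wh}$ for some even $h$. Given $W$ and $h$, such a transformation exists locally if and only if*
$$W_t=WK_W(h).\tag{4}$$
*Equation (4) is equivalent to the conservation law*
$$W^{N/2-2}\,W_t=\frac1N\sum_i\mathcal D_i\big(W^{N/2}\mathcal D_ih\big).\tag{5}$$

*Proof.* Expanding (5) gives (4). The field $\partial_\tau-\partial_t$ preserves the span of the $\mathcal D_i$, so it has the form $K_{Wh}$. Necessity follows from
$$[\partial_t+K_{Wh},K_W]=K_{W_t-WK_W(h)}.$$
Conversely, under (4) the flow of $\partial_t+K_{Wh}$ preserves both $K_W$ and the span of the $\mathcal D_i$. It therefore propagates suitable coordinates from $t=0$.

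To obtain coordinates at $t=0$, apply the same argument to the path $1+s(W|_{t=0}-1)$, $0\le s\le1$, starting from the identity. Along this path, (4) is a regular linear system of ordinary differential equations in $x$ for the components of $h$. Choose the solution vanishing at $x=x_0$. The flow then exists near $x_0$ for all $s\in[0,1]$. ∎

Give $\partial_x$ weight $1$ and $\mathcal D_i$ weight $\frac12$. We call (4) *admissible* if it reduces to the HD equation for $\theta$-independent $W$, and $h$ is an $O(N)$-invariant differential polynomial, Laurent in $W$, of degree $2$ and weight $2$. The degree and weight express the two scaling symmetries of the HD equation.

The exterior powers of the vector representation of $O(N)$ are irreducible, self-dual and pairwise inequivalent. For $N\ge2$ there are therefore just five invariants of this degree and weight. The classical limit fixes two coefficients, leaving
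$$h=WW_{xx}-\tfrac12W_x^2+\alpha\sum_iW_iW_{i,x}+\beta\sum_{i<j}W_{ij}^2+\gamma W^{-1}\sum_{i<j}W_iW_jW_{ij}.\tag{6}$$
Expanding (4) shows that SHD$_a$ is the admissible equation with
$$\alpha=1,\qquad\beta=-\tfrac{a+2}{4},\qquad\gamma=\tfrac a4.\tag{7}$$
The links of [4,5] can now be derived without Lax equations, and for all $a$.

**Proposition 2.** *For $N=2$ and every $a$, the reciprocal transformation takes SHD$_a$ to SKdV$_a$, with $\Phi=w(\mathcal D_1\mathcal D_2w)$.*

*Proof.* We use the operator identity of [4], valid for any superconformal transformation with factor $W$:
$$\Lambda:=w\mathcal D_1\mathcal D_2\circ w=\mathbb D_1\mathbb D_2+\Phi .$$
Applying it to $1$ and to $\Phi$ gives $\Phi=\frac12W_{12}-\frac14W^{-1}W_1W_2$ and
$$(\mathbb D_1\mathbb D_2\Phi)+\Phi^2=W_{12}\Phi-\tfrac12WW_{xx}+\tfrac14W_x^2-\tfrac12\sum_iW_iW_{i,x}.$$
Hence (6)–(7) become
$$h=-2(\mathbb D_1\mathbb D_2\Phi)-a\Phi^2.\tag{8}$$
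Since $w_t=\frac12wh_y$, we have $\Phi_\tau=[K_{Wh},\Lambda]+\frac12(h_y\Lambda+\Lambda\circ h_y)$. Applying this to $1$ gives
$$\Phi_\tau=\tfrac12(\mathbb D_1\mathbb D_2h_y)+(h\Phi)_y+\tfrac12\sum_i(\mathbb D_ih)(\mathbb D_i\Phi).$$
Substitution of (8) yields (1). ∎

## IV. The $N=3$ supersymmetric HD hierarchy

Let $N=3$, and put
$$A=\mathcal D_1\mathcal D_2\mathcal D_3\partial_x^{-1},\qquad \hat{\mathcal D}_1=\mathcal D_2\mathcal D_3,\quad\hat{\mathcal D}_2=\mathcal D_3\mathcal D_1,\quad\hat{\mathcal D}_3=\mathcal D_1\mathcal D_2.$$
Then $A^2=-\partial_x$ and $A\mathcal D_i=\mathcal D_iA=\hat{\mathcal D}_i$.

Consider formal operators $X=\sum c_{I,k}\mathcal D_I\partial_x^k$, with $I\subset\{1,2,3\}$ and $k$ bounded above. The monomial $\mathcal D_I\partial_x^k$ has order $k+|I|/2$, and $O(m)$ denotes an operator of order at most $m$. Let $X_+$ be the part with $k\ge0$, let $X_-=X-X_+$, and let $\operatorname{res}X$ be the coefficient of $A$. Thus
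$$X=X_++(\operatorname{res}X)A+O(0).\tag{9}$$
The adjoint is defined by $\mathcal D_i^*=-\mathcal D_i$ and $(XY)^*=(-1)^{|X||Y|}Y^*X^*$. We need four rules.

**(R1)** We have $A^*=A$, $(X_\pm)^*=(X^*)_\pm$ and $\operatorname{res}X^*=\operatorname{res}X$.

**(R2)** If $B$ is differential, then so are $BA-B(1)A$ and $AB-A\circ B^*(1)$. This holds because $\mathcal D_iA$ is differential.

**(R3)** If $X=O(0)$ and the function $f$ are even, then $[X,fA]=O(0)$. Indeed, the terms of order zero in $X$ are $1$ and $\hat{\mathcal D}_i\partial_x^{-1}$, with even coefficients.

**(R4)** For even $r$,
$$K_rA-A\big(K_r-\tfrac12r_x\big)=\tfrac12(\mathcal D_1\mathcal D_2\mathcal D_3r).$$
To check this, write $K_r-\frac12r_x=\partial_x\circ r-\frac12\sum_i\mathcal D_i\circ(\mathcal D_ir)$. Both products are then differential, and the Leibniz rule gives the result.

For odd $n\ge1$, define
$$L=A\circ w,\qquad Y_n=wL^{2n-1},\qquad r_n=Wh_n=\operatorname{res}Y_n,\qquad \mathcal B_n=-A(Y_n)_+ .$$

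**Proposition 3.** *The Lax equations*
$$\frac{\partial L}{\partial t_n}=[\mathcal B_n,L],\qquad n=1,3,5,\dots\tag{10}$$
*are equivalent to the local $O(3)$-invariant equations*
$$W_{t_n}=WK_W(h_n).\tag{11}$$
*These flows commute. For $n\ge3$ they have the form $W_{t_n}=W^nW_{nx}+\cdots$.*

*Proof.* We omit the index $n$ where possible.

*The operator $\mathcal B$.* The operator $Y$ is self-adjoint. So is $Y_--\frac12(rA+A\circ r)$, which has order at most zero and no differential part. Its terms of order zero are multiples of $\hat{\mathcal D}_i\partial_x^{-1}$. These change sign under the adjoint, so they vanish.

Since $A\circ rA=-r\partial_x-\sum_i(\mathcal D_ir)\mathcal D_i+O(0)$, we obtain $AY_-=-K_r+O(0)$. As $AY=L^{2n}$, this says
$$-L^{2n}=\mathcal B+K_r+O(0).\tag{12}$$
The operator $wL^{2n}$ is skew-adjoint, so $\operatorname{res}L^{2n}=0$ by (R1). Hence $\operatorname{res}\mathcal B=0$. By (R2), this means that $(Y_+)^*(1)=0$ and that $\mathcal B$ is differential.

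Moreover $\mathcal B^*=Y_+A$, so $\mathcal BA=-A\mathcal B^*$. Taking residues with (R2) gives $\mathcal B(1)=-\mathcal B(1)$, so $\mathcal B(1)=0$.

*The flow.* We have $[\mathcal B,L]=AC$, where $C=-w\mathcal B-\mathcal B^*\circ w$ is differential. On the other hand, (12), (R3) and (R4) give
$$[\mathcal B,L]=-[K_r,L]+O(0)=A\circ\big(\tfrac12r_xw-K_r(w)\big)+O(0).$$
A differential operator of negative order is zero. Therefore
$$C=\tfrac12r_xw-K_r(w)=\tfrac12wK_W(h),$$
which proves (11). Rotations fix $A$, while reflections change the signs of both $A$ and $Y$. Thus $h$ is $O(3)$-invariant.

*The leading term.* Let $n\ge3$ and $w=1+\varepsilon$. The part of $Y$ linear in $\varepsilon$ is $\sum_{k=0}^{2n-1}A^k\varepsilon A^{2n-1-k}$. All nonnegative powers of $A$ except the first are differential. Only $k=1$ and $k=2n-2$ therefore contribute to the residue, each giving $\varepsilon_{(n-1)x}$. By homogeneity,
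$$h_n=W^{n-2}W_{(n-1)x}+\cdots.\tag{13}$$

*Commutativity.* Regard the $\partial_{t_n}$ as evolutionary derivations. Each $\nabla_n=\partial_{t_n}-\mathcal B_n$ commutes with $L$. Write
$$[\nabla_m,\nabla_n]=[\partial_{t_m},\partial_{t_n}]+F.$$
The operator $F$ is differential, kills $1$, and equals $AC'$ with $C'$ differential.

The commutator is unchanged when each $\nabla_n$ is replaced by $\nabla_n-L^{2n}=\partial_{t_n}+K_{r_n}+O(0)$. Commutation with $K_r$ does not raise the order, so $F=K_f+O(0)$ for some $f$.

It follows that $C'$ has order at most $\frac12$. The terms of order one in $AC'$ are then multiples of the $\hat{\mathcal D}_i$, with no term in $\partial_x$. Hence $f=0$, so $F$ is a function, and $F=F(1)=0$. Thus $[\partial_{t_m},\partial_{t_n}]$ annihilates $L$. ∎

**Proposition 4.** *The functionals*
$$H_n=\frac1{2n-1}\int\operatorname{res}L^{2n-1}\,\mathrm dx\,\mathrm d^3\theta,\qquad n=1,3,5,\dots$$
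*are linearly independent conserved quantities. The hierarchy has the Hamiltonian form*
$$w_{t_n}=\mathcal P\,\frac{\delta H_n}{\delta w},\qquad \mathcal P=\tfrac16\sum_i\mathcal D_i\circ w^3\mathcal D_i .\tag{14}$$

The measure $\mathrm d^3\theta$ is odd, so the $H_n$ are fermionic and the bracket is odd.

*Proof.* The functional $\int\operatorname{res}$ is the Adler trace combined with the supertrace in the $\theta_i$. It vanishes on supercommutators, so each $H_n$ is conserved. For the same reason,
$$\delta H_n=\int\operatorname{res}\big(L^{2n-2}A\circ\delta w\big)=\int h_n\,\delta w.$$
Independence follows from (13) and $h_1=1$, and (14) is (5).

Put $\langle f,g\rangle=\sum_i(\mathcal D_if)(\mathcal D_ig)$, which is skew for even $f,g$. Functionals with gradients $f,g$ have bracket $-\frac16\int w^3\langle f,g\rangle$. In the Jacobi identity the second variations cancel by skew-symmetry. What remains is proportional to the cyclic sum over $f,g,k$ of
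$$\int w^2\langle f,g\rangle\sum_j\mathcal D_j(w^3\mathcal D_jk)=\int w^5\Big[3\langle f,g\rangle k_x-\tfrac35\sum_j\mathcal D_j\big(\langle f,g\rangle\mathcal D_jk\big)\Big].$$
In the cyclic sum of $\sum_j\mathcal D_j(\langle f,g\rangle\mathcal D_jk)$, the terms containing $\mathcal D_i\mathcal D_j$ with $i\ne j$ cancel in pairs. The rest is five times the cyclic sum of $\langle f,g\rangle k_x$. The total is therefore zero. ∎

## V. The reciprocal transformation for $N=3$

Write $\Delta=\mathbb D_1\mathbb D_2\mathbb D_3$ and $\mathbb A=\Delta\partial_y^{-1}$, and define $\hat{\mathbb D}_i$ as before. By (3), every operator can be re-expanded in the monomials $\mathbb D_I\partial_y^k$. This preserves its order, and differential operators remain differential. In the new expansion, $\operatorname{res}_y$ denotes the coefficient of $\mathbb A$, and the subscript $\ge1$ denotes the differential part without its constant term.

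The field $J$ below is the $N=3$ super Schwarzian derivative [9]. Operators of the type $\mathbb A+J$ are known as pseudodifferential analogues of the Schrödinger operator [10].

**Proposition 5.** *Under a superconformal transformation with factor $W$,*
$$L=\mathbb A+J,\qquad J=W^{-1}\sum_l(\mathbb D_2\mathbb D_3\theta_l)(\mathbb D_1\theta_l).\tag{15}$$
*The reciprocal transformation takes (10) to*
$$J_{\tau_n}=[B_n,L],\qquad B_n=-(L^{2n})_{\ge1}.\tag{16}$$
*Explicitly, $h_n=\operatorname{res}_yL^{2n-1}$ and*
$$J_{\tau_n}=\tfrac12(\Delta h_n)+h_nJ_y+\tfrac12h_{n,y}J+\tfrac12\sum_i(\mathbb D_ih_n)(\mathbb D_iJ).\tag{17}$$
*Equations (16) define commuting flows for an arbitrary odd superfield $J$.*

*Proof.* The rows of $M$ are orthogonal and $\det M=w^3$, so $\mathbb A=wA+O(0)$. Hence $J:=L-\mathbb A$ has order at most zero.

Each $\mathbb D_i\circ J$ is differential, and therefore so is $\partial_y\circ J$. We may thus write
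$$J=f+\partial_y^{-1}\sum_{|I|\le2}\mathbb D_I\circ f_I .$$
Multiplying by $\mathbb D_i$ shows that $f_I=0$ whenever $i\notin I$. So all $f_I$ vanish and $J$ is a function.

The operator $\mathbb D_iL\circ w^{-1}=\sum_lM_{il}\hat{\mathcal D}_l$ kills $1$ and every $\theta_l$. Therefore
$$(\hat{\mathbb D}_i+\mathbb D_i\circ J)(w^{-1})=0,\qquad(\hat{\mathbb D}_i+\mathbb D_i\circ J)(w^{-1}\theta_l)=0.\tag{18}$$
Take $i=1$ and simplify the second equation by the first. Multiplying by $\mathbb D_1\theta_l$ and summing over $l$ gives the formula for $J$.

By (12), $\mathcal B_n+K_{r_n}$ is a differential operator that kills $1$ and differs from $-L^{2n}$ by $O(0)$. It therefore equals $B_n$. Thus
$$\partial_{\tau_n}-B_n=\partial_{t_n}-\mathcal B_n,$$
which proves (16). Formula (9) gives $\operatorname{res}=w\operatorname{res}_y$, and hence the expression for $h_n$. Since $w_{t_n}=\frac12wh_{n,y}$, we have
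$$J_{\tau_n}=[K_{r_n},L]+\tfrac12L\circ h_{n,y}.$$
Rule (R4) in the new variables turns this into (17).

Finally, let $J$ be arbitrary and take adjoints in the new variables. Then $L^{2n}$ is skew-adjoint and has no residue, so $-L^{2n}=B_n+O(0)$. By (R3), $[B_n,L]=O(0)$. By (R2), this commutator is $-\mathbb A\circ B_n^*(1)$ plus a differential operator. Hence $B_n^*(1)=0$ and the commutator is a function. As in Proposition 3, the operator $F$ associated with two flows is differential and kills $1$. Here it has order at most zero, so it vanishes. ∎

**Proposition 6.** *The flow $t_3$ is SHD$_1$ with $N=3$. It is transformed into*
$$J_\tau=J_{3y}-3\big[J(\Delta J)\big]_y-3\Delta(JJ_y)-3J_y\sum_i(\mathbb D_iJ)^2.\tag{19}$$

*Proof.* Expand $(\mathbb A+J)^5$, using $J^2=0$ and
$$\mathbb A\circ J=-J\mathbb A+\sum_i\big[(\mathbb D_iJ)\hat{\mathbb D}_i-(\hat{\mathbb D}_iJ)\mathbb D_i\big]\partial_y^{-1}+J_y\mathbb A\partial_y^{-1}+O(-1).$$
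The products with nonzero residue are the following four and the mirror images of the first three.

| Product | $\operatorname{res}_y$ |
|---|---|
| $\mathbb A^3J\mathbb A$ | $-(\Delta J)$ |
| $J\mathbb A^2J\mathbb A$ | $-JJ_y$ |
| $\mathbb A^2J\mathbb AJ$ | $-JJ_y$ |
| $\mathbb AJ\mathbb AJ\mathbb A$ | $2JJ_y-\sum_i(\mathbb D_iJ)^2$ |

Mirror images have equal residues by (R1). Hence
$$h_3=-2(\Delta J)-2JJ_y-\sum_i(\mathbb D_iJ)^2,\tag{20}$$
and substitution into (17) gives (19).

In the original variables, $h_3$ is a combination of the five invariants in (6). These remain linearly independent when $W$ does not depend on $\theta_3$, so it suffices to treat that case.

Extend an $N=2$ transformation by $\theta_3=w\varrho_3$. The extension is superconformal, because $x_y+\theta_1\theta_{1,y}+\theta_2\theta_{2,y}=W$. Reflection of $\theta_3$ and $\varrho_3$ changes the sign of $J$, so $J=\varrho_3\Phi$. The first equation of (18), with $i=3$, reads $(\mathbb D_1\mathbb D_2+\Phi)(w^{-1})=0$. Thus $\Phi$ is the field of Proposition 2, and (20) reduces to (8) with $a=1$. ∎

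**Remark.** Equation (19) reduces to SKdV$_1$ for $J=\varrho_3\Phi$. Unlike the equation of [7,8], it is rotationally invariant. It lies within the general ansatz of [6], but differs from the equation selected there, which lacks the last two terms. That selection required a bosonic conservation law, whereas the $H_n$ are fermionic.

## VI. Classification

**Proposition 7.** *Let $N\ge2$. An admissible equation has a higher symmetry if and only if it is SHD$_a$ with either*

- $N=2$ *and* $a\in\{-2,1,4\}$, *or*
- $N=3$ *and* $a=1$.

*In particular, no admissible equation with $N\ge4$ has a higher symmetry.*

We use an obstruction that does not depend on the order of the symmetry. It follows the resonance approach of Zakharov and Schulman [11] and the arithmetic treatment of symmetries by Sanders and Wang [12].

Let $j\in\{3,4\}$, and let $p$ be either of the two nonreal roots of
$$3p^2+3jp+j^2-1=0.\tag{21}$$
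Put $E=e^{x+t}$ and $Z=e^{px+p^3t}$. We calculate with polynomials in $E,Z$ modulo $E^{j+1}$ and $Z^2$. Their coefficients are complex and may involve the $\theta_i$ and Grassmann constants.

**Lemma.** *Suppose that an admissible equation $W_t=F(W)$ has a higher symmetry. If an even polynomial $W$ has constant term $1$ and satisfies $W_t-F(W)=\kappa ZE^j$, then $\kappa=0$.*

*Proof.* Let the symmetry be $W_s=G(W)$, with leading term $W^nW_{nx}$. Set $\partial_sE=E$ and $\partial_sZ=p^nZ$, and put $\rho=W_t-F(W)$ and $\tilde\rho=W_s-G(W)$. With primes denoting linearizations at $W$, commutativity gives
$$\tilde\rho_t-F'\tilde\rho=\rho_s-G'\rho=\big[p^n+j-(p+j)^n\big]\kappa ZE^j.\tag{22}$$
The polynomial $\tilde\rho$ contains none of the monomials $1,E,Z$. Up to terms of higher degree, $\partial_t-F'$ multiplies $E^k$ by $k-k^3$ and multiplies $ZE^k$ by $-k(3p^2+3kp+k^2-1)$. Among the remaining monomials, this factor vanishes only for $ZE^j$.

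By induction on the degree, $\tilde\rho$ is a multiple of $ZE^j$. The left side of (22) is then zero, and it remains to show that $(p+j)^n-p^n\ne j$.

Put $z=p+j=-\bar p$. For even $n$, the number $(p+j)^n-p^n$ is purely imaginary. For odd $n\ge5$ it equals $z^n+\bar z^n$.

If $j=3$, then $z=\frac32\pm\sqrt{-5/12}$, and
$$z^n+\bar z^n=3n\left(-\tfrac5{12}\right)^{(n-1)/2}\sum_{l\ge0}\frac1{2l+1}\binom{n-1}{2l}\left(-\tfrac{27}5\right)^l.$$
The sum is a $3$-adic unit, since its terms with $l>0$ have positive valuation. The whole expression has valuation $v_3(n)+1-(n-1)/2<1$, so it is not $3$.

If $j=4$, then $z=2\pm i$, and $z^n+\bar z^n=4$ would give $k^2+4=5^n$ for some integer $k$. By Nagell's theorem [13], the only positive integer solutions of $k^2+4=l^n$ with $n\ge3$ are $(k,l,n)=(2,2,3)$ and $(11,5,3)$. ∎

*Proof of Proposition 7.* Sufficiency follows from [3,5] for $N=2$, and from Propositions 3 and 6 for $N=3$. For necessity, assume that (4), (6) has a higher symmetry.

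*Step 1: two subsystems.* Let $1\le m\le N$, and let $\epsilon$ be a constant of the same parity as $m$, with $\epsilon^2=0$. Substitute
$$W=u(x,t)+\epsilon\theta_1\cdots\theta_m f(x,t).$$
Then $h=\bar h+\epsilon\theta_1\cdots\theta_mg$, where $\bar h=uu_{xx}-\frac12u_x^2$ and
$$g=uf_{xx}+(\alpha m-1)(u_xf_x-u_{xx}f)-\tbinom m2\big(2\beta u_{xx}+\gamma u_x^2/u\big)f .$$
Equation (4) becomes
$$u_t=u^2\bar h_x,\qquad f_t=u^2g_x+\tfrac m2uu_xg+\big(2-\tfrac m2\big)u\bar h_xf .$$
Make the classical reciprocal transformation $\partial_y=u\partial_x$, $\partial_\tau=\partial_t+\bar h\partial_y$, and put $v=u_x$, $f=u^{1-m/2}\phi$. We obtain $v_\tau=(\bar h_y+v\bar h)_y$ and $\phi_\tau=(u^{m/2}g+\bar h\phi)_y$, that is,
$$v_\tau=\big(v_{yy}-\tfrac12v^3\big)_y,\qquad\phi_\tau=\big(\phi_{yy}+P_mv\phi_y+Q_mv_y\phi+R_mv^2\phi\big)_y.\tag{23}$$
With $\sigma=\alpha-1$, the coefficients are
$$\begin{aligned}P_m&=\sigma m,\\ Q_m&=3-\big(\tfrac32+\sigma\big)m-2\beta\tbinom m2,\\ R_m&=-\tfrac32+\big(\tfrac34+\tfrac\sigma2\big)m-\big(\tfrac12+\sigma+\gamma\big)\tbinom m2 .\end{aligned}\tag{24}$$

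Next take $W=u+\theta_1\theta_2f$, without $\epsilon$. The same calculation applies with $m=2$, except that $\bar h$ gains $\beta f^2$ and $g$ gains $-\gamma f^3/u$. With $\phi=i\chi$ and $b=P_2+Q_2=-2\beta$, we obtain
$$\begin{aligned}v_\tau&=\big(v_{yy}-\tfrac12v^3+b\chi\chi_y+\tfrac b2v\chi^2\big)_y,\\ \chi_\tau&=\big(\chi_{yy}+P_2v\chi_y+Q_2v_y\chi+R_2v^2\chi+(\tfrac{b-1}2-R_2)\chi^3\big)_y.\end{aligned}\tag{25}$$

The Lemma applies to (23) and (25) with $E=e^{y+\tau}$ and $Z=e^{py+p^3\tau}$. To see this, suppose that $v,\phi$ have no constant terms and solve either system up to multiples of $ZE^j$. Put
$$u=\exp(\partial_y^{-1}v),\qquad x=y+\partial_y^{-1}(u-1),\qquad t=\tau.$$
The two pairs of exponentials differ by factors with constant term $1$. Also, $x_\tau-u\bar h$ is a multiple of $ZE^j$, so its product with any derivative of $u$ or $f$ is zero. Thus $W$ satisfies the hypothesis of the Lemma, and $\kappa=0$ forces both errors to vanish.

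*Step 2: the resonance conditions.* Consider a linear equation
$$\phi_\tau=(\phi_{yy}+\mu\phi_y+\nu\phi)_y,\qquad\mu=\sum_{l\ge1}\mu_lE^l,\quad\nu=\sum_{l\ge1}\nu_lE^l,$$
and put $\lambda_l(z)=\mu_lz+\nu_l$. For $\phi=Z\sum_kc_kE^k$ with $c_0=1$, it gives the recursion
$$-k(3p^2+3kp+k^2-1)c_k=(p+k)\sum_{l=1}^k\lambda_l(p+k-l)c_{k-l}.$$
For a linear equation arising from (23) or (25), the Lemma requires the sum to vanish at $k=j$.

For $j=3$, equation (21) gives
$$c_1=\tfrac{p+3}{8}\lambda_1(p),\qquad c_2=\tfrac1{24}\lambda_1(p)\lambda_1(p+1)-\tfrac p8\lambda_2(p).$$
The condition is therefore $\Omega=0$, where
$$\Omega=24\lambda_3(p)+3(p+3)\lambda_1(p)\lambda_2(p+1)-3p\lambda_1(p+2)\lambda_2(p)+\lambda_1(p)\lambda_1(p+1)\lambda_1(p+2).$$

Apply this to (23) with the solution $v=4E/(1-E^2)$, omitting the index $m$. Here
$$\lambda_1=4(Pz+Q),\quad\lambda_2=16R,\quad\lambda_3=4(Pz+3Q),\quad\lambda_4=32R.$$
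Put $S=\frac32+3R$. The vanishing of $\Omega$ at both roots $p$ is equivalent to
$$P\big(S-\tfrac23P^2-3PQ+3Q^2\big)=0,\qquad S(3Q-P)+\tfrac23P^3-3P^2Q+Q^3=0.$$
If $P\ne0$, eliminating $S$ gives $Q(P-Q)(P-2Q)=0$. If $P=Q=0$, we use $j=4$ instead. Then $c_2=4R/3$, and the condition is $16Rc_2+32R=0$. For every $m$, one of the following therefore holds:

- **(A)** $P=0$, $Q\ne0$ and $S=-Q^2/3$.
- **(B)** $P=Q=0$ and $R\in\{0,-\frac32\}$.
- **(C)** $P\ne0$, $Q\in\{0,P\}$ and $S=\frac23P^2$.
- **(D)** $P\ne0$, $Q=P/2$ and $S=\frac{17}{12}P^2$.

For $m=1$ we have $(P,Q,S)=(\sigma,\frac32-\sigma,\frac32\sigma-\frac34)$. Hence $\sigma\in\{0,\frac34,\frac32\}$, so $P_2\in\{0,\frac32,3\}$.

*Step 3: reduction to three equations.* System (25) admits the reduction $\chi=v$, on which
$$v_\tau=(v_{yy}+bvv_y+dv^3)_y,\qquad d=\tfrac{b-1}2.\tag{26}$$
Linearize (26) about its formal solution $v=E-\frac b3E^2+\frac{b^2-d}8E^3+\cdots$. Then
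$$\lambda_1=b(z+1),\qquad\lambda_2=3d-\tfrac{b^2}3(z+2),\qquad\lambda_3=\tfrac{b(b^2-d)}8(z+3)-2bd,$$
and $\Omega=\frac23(p-5)\,b\,(9d-b^2)$. Thus $b\in\{0,\frac32,3\}$.

Together with (A)–(D), this leaves seven values of $(P_2,Q_2,R_2)$:
$$(0,0,0),\quad(0,\tfrac32,-\tfrac34),\quad(0,3,-\tfrac32),\tag{27}$$
$$(0,0,-\tfrac32),\quad(\tfrac32,0,0),\quad(3,0,\tfrac32),\quad(\tfrac32,\tfrac32,0).\tag{28}$$

Now linearize the full system (25) about $\chi=v$. The difference $\chi-v$ satisfies the linear equation of Step 2 with
$$\mu=-Q_2v,\qquad\nu=-P_2v_y+\big(\tfrac{b-3}2-2R_2\big)v^2.$$
For the first triple in (28), $v$ obeys the first equation of (23), while $\mu=0$ and $\nu=\frac32v^2$. This violates the condition leading to (B).

For the other three triples, put $\omega=E/(1+E)$ and take the solution $v=3\omega/b$ of (26). The second and third give $\mu=0$, $\nu=-3\omega$ and $\Omega=-180$. The fourth gives $\mu=-\frac32\omega$, $\nu=-\frac32\omega_y$ and $\Omega=-\frac{27}2(p+3)(p+4)\ne0$.

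Only the triples (27) remain. By (24), they are the parameters (7) with $a=-2,1,4$, respectively.

*Step 4: $N\ge3$.* For SHD$_a$, formula (24) reads
$$P_m=0,\qquad R_m=-\tfrac12Q_m,\qquad Q_m=3-\tfrac32m+\tfrac{a+2}2\tbinom m2.$$
Alternatives (A) and (B) then require $Q_m\in\{0,\frac32,3\}$ for all $m\le N$. For $a=-2,1,4$ we have $Q_3=-\frac32,\,3,\,\frac{15}2$, so $N\ge3$ forces $a=1$. In that case $Q_4=6$, which excludes $N\ge4$. ∎

## VII. Summary and Problems

The conservation law (5) produces a reciprocal transformation for every $N$. For $N=3$, this transformation links the HD hierarchy with Lax operator $\mathcal D_1\mathcal D_2\mathcal D_3\partial_x^{-1}\circ W^{1/2}$ to the KdV hierarchy of (19). The $N=3$ equation and the three known $N=2$ equations are the only admissible equations with $N\ge2$ that have a higher symmetry. The following problems remain open.

- Proposition 7 concerns one unconstrained scalar superfield. It does not exclude $N=4$ HD equations built from constrained superfields or from several superfields.
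- The classification assumes that the equation is $O(N)$-invariant. Yung's equation suggests studying HD equations with a smaller rotation group.
- A second Hamiltonian operator compatible with $\mathcal P$ would give a recursion operator for the $N=3$ hierarchy.
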